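\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Card}{Card}

\begin{document}

\title[A short proof that amalgamation preserves Gibbsianness]
{A short proof that symbol amalgamation\\preserves Gibbsianness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Identifying some letters of a finite alphabet $A$ gives a factor map $\pi$ from the
full shift $A^\N$ onto a smaller full shift $B^\N$. Chazottes and Ugalde proved that
$\pi$ sends the Gibbs measure of a H\"older potential to a Gibbs measure, whose potential
has variations $O(e^{-c\sqrt n})$ and is the limit of the potentials of hidden Markov
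approximants.

\noindent We derive this theorem, with the exponential bound found by later authors, from
one inequality between finite weighted averages. The proof uses no projective metric, no
invariant cone and no coupling. The same inequality shows that summability of the
variations, and their polynomial decay rate, are preserved as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent An observer who cannot tell apart some of the states of a Markov chain sees a
\emph{hidden Markov chain}, whose memory is usually infinite. The Markov property is
therefore lost when symbols are merged, and one looks for a wider class of measures that
survives the operation. Gibbs measures form such a class. Let $\pi:A^\N\to B^\N$ merge
symbols, and let $\mu_\psi$ be the Gibbs measure of a H\"older potential $\psi$.
Chazottes and Ugalde \cite[Theorem 3.1]{CU} showed that $\mu_\psi\circ\pi^{-1}$ is the Gibbs
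measure of a potential $\phi$ with $\var_n\phi=O(e^{-c\sqrt n})$, and that $\phi$ can be
computed from the Markov approximants of $\mu_\psi$. They apply Birkhoff's contraction
theorem to products of matrices of growing size, and balance the result against an estimate
of the approximation error obtained from periodic orbits.

\medskip\noindent Several other proofs of Gibbsianness are known. Pollicott and
Kempton~\cite{PK} reach the same rate by direct estimates on ratios of partition sums.
Redig and Wang~\cite{RW}, working with two--sided interactions, obtain an exponential rate
from a coupling in the style of Bressaud, Fern\'andez and Galves~\cite{BFG}. Factors of
$g$--measures are treated in~\cite{V,JOP}. The shortest proof we know that $\phi$ is H\"older
is due to Piraino~\cite{P1}, who applies Birkhoff's theorem to cones of H\"older functions.
In~\cite{P2} he covers the Walters and Bowen classes with a sequence of cones.

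\medskip\noindent The central difficulty is to show that, inside a fibre of $\pi$, a distant
boundary condition has little influence on the first symbol.

\begin{question}
Can this influence be bounded directly from the Boltzmann weights, without an auxiliary
metric or coupling, and without giving up the exponential rate?
\end{question}

\noindent It can, by the following device (Lemma~\ref{key}).

\begin{quote}
Switch on the boundary condition in one Boltzmann factor at a time. Changing the $j$th factor
moves only a fraction of the probability mass, and does not change the conditional law of the
first $j$ symbols given the others. Its effect on the first symbol is therefore controlled by
the influence of a boundary placed at $j$. This gives a recursion for the influence.
\end{quote}

\noindent Several ingredients are borrowed. Enclosing the induced potential in nested intervals
of ratios of partition sums is the approach of~\cite{PK}. The eigendata of the transfer
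operator are used as in~\cite{P1,P2}. Removing a common part from two probabilities is
Doeblin's argument, and lower bounds by infima over cylinders are familiar from work on chains
with infinite memory, such as Berbee's~\cite{Be}. The coefficients of our recursion are the
return probabilities of the auxiliary Markov chain of~\cite{BFG}. Our contribution is the
factor--by--factor interpolation, which yields this recursion on every fibre in a few lines.

\medskip\noindent Section~\ref{background} fixes the notation. In Section~\ref{main} we state
the theorem and deduce it from Lemma~\ref{key}. Section~\ref{general} applies the same lemma to
less regular potentials, and Section~\ref{comments} compares the argument with earlier ones.
The deferred proofs are in Section~\ref{proofs}.

\section{Background Material}\label{background}

\subsection{Symbolic dynamics}\

\medskip\noindent Let $A$ be a finite set, $\N=\{0,1,\dots\}$, and let $T$ be the shift on
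$A^\N$. We write $a_m^n=a_m\cdots a_n$, which is the empty word if $m>n$. For a word $w$ and
$z\in A^\N$, their concatenation is $wz$, and $[w]=\{wz:z\in A^\N\}$. For a real function $f$
on $A^\N$, let $\|f\|=\sup|f|$, $\osc f=\sup f-\inf f$, and
\[
S_nf=\sum_{k=0}^{n-1}f\circ T^k,\qquad
\var_nf=\sup\{|f(a)-f(\tilde a)|:\ a_0^n=\tilde a_0^n\}.
\]
In particular $\var_{-1}f=\osc f$. A \emph{potential} is a continuous real function $\psi$ on
$A^\N$. It is \emph{H\"older} if $\var_n\psi=O(\varrho^n)$ for some $\varrho\in(0,1)$.

\subsection{Thermodynamic formalism}

\begin{definition}
A $T$--invariant probability $\mu$ is a \emph{Gibbs measure} for $\psi$ if, for some $C\geq1$
and $P\in\mathbb R$,
\begin{equation}\label{gibbs}
C^{-1}\leq\frac{\mu[a_0^n]}{\exp(S_{n+1}\psi(a)-(n+1)P)}\leq C
\qquad(a\in A^\N,\ n\in\N).
\end{equation}
\end{definition}

\noindent Summing over words gives $P=\lim_n\frac1n\log\sum_{w\in A^n}e^{S_n\psi(wz)}$ for any
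$z$. Thus $P$ is the pressure $P(\psi)$, and $|P(\psi)-P(\psi')|\leq\|\psi-\psi'\|$. As
in~\cite{CU}, $\psi$ is called \emph{normalized} if $P(\psi)=0$. The only result we quote from
the thermodynamic formalism is the one that defines $\mu_\psi$.

\begin{theorem}[see \cite{Bo,K}]\label{unique}
A potential $\psi$ with $\sum_n\var_n\psi<\infty$ has exactly one Gibbs measure $\mu_\psi$.
\end{theorem}

\noindent A \emph{modulus} for $\psi$ is a summable sequence $v=(v_k)_{k\geq0}$ with
$\var_k\psi\leq v_k$. Given a modulus, we put
\[
t_n=\sum_{k\geq n}v_k,\qquad p_k=(1-e^{-v_k})\,e^{-(v_0+\dots+v_{k-1})}.
\]
The series of the $p_k$ telescopes, so
\begin{equation}\label{defect}
0\leq p_k\leq v_k,\qquad \theta:=\sum_{k\geq0}p_k=1-e^{-t_0}<1.
\end{equation}

\noindent We shall use the standard description of $\mu_\psi$ given below. It is the part of
Ruelle's operator theorem \cite{Bo,W} that follows from compactness alone, and its proof is
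recalled in Section~\ref{proof-ruelle}.

\begin{proposition}\label{ruelle}
Let $\psi$ have modulus $v$. Then $\mu_\psi=h\,m$, where $m$ is a probability, $h$ is a positive
function with $\var_n\log h\leq t_{n+1}$ for all $n\geq-1$, and
\begin{equation}\label{conformal}
\int_{[w]}f\,dm=e^{-nP(\psi)}\int f(wz)\,e^{S_n\psi(wz)}\,dm(z)
\end{equation}
for all $w\in A^n$ and all continuous $f$. Moreover \eqref{gibbs} holds with $C=e^{2t_0}$.
\end{proposition}

\subsection{Markov approximants}\label{approximants}\

\medskip\noindent Let $\psi$ have summable variations. An \emph{$(r+1)$--symbol approximant} of
$\psi$ is any function $\psi_r$ of $a_0^r$ with $\|\psi-\psi_r\|\leq\var_r\psi$, such as
$\psi_r(a)=\max_{[a_0^r]}\psi$. Its Gibbs measure is an $r$--step Markov measure. We have
$\var_k\psi_r=0$ for $k\geq r$, and $\var_k\psi_r\leq\var_k\psi+2\var_r\psi$ for $k<r$. Hence
\begin{equation}\label{common}
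v_k=3\var_k\psi
\end{equation}
is a modulus for $\psi$ and for every $\psi_r$.

\medskip\noindent All the $\mu_{\psi_r}$ therefore satisfy \eqref{gibbs} with the same $C$.
Since $\psi_r\to\psi$ and $P(\psi_r)\to P(\psi)$, every weak$^*$ limit point of
$(\mu_{\psi_r})$ is a Gibbs measure for $\psi$. By Theorem~\ref{unique},
\begin{equation}\label{weak}
\lim_{r\to\infty}\mu_{\psi_r}[w]=\mu_\psi[w]\quad\text{for every word }w.
\end{equation}

\section{Main Result}\label{main}

\noindent\textbf{Amalgamation map.} Fix a surjection $\pi:A\to B$ with $\Card(B)\geq2$. Acting
letter by letter, it defines a map $\pi:A^\N\to B^\N$ that commutes with the shifts.

\begin{theorem}\label{holder}
Let $\psi:A^\N\to\mathbb R$ be H\"older. Then $\nu=\mu_\psi\circ\pi^{-1}$ has support $B^\N$ and
is the Gibbs measure of a normalized potential $\phi$ such that
\[
\var_n\phi\leq D\,\vartheta^n\qquad(n\in\N)
\]
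for some $D>0$ and $\vartheta\in(0,1)$. With $\nu_r=\mu_{\psi_r}\circ\pi^{-1}$, this potential is
\begin{equation}\label{formula}
\phi(b)=\lim_{n\to\infty}\log\frac{\nu[b_0^n]}{\nu[b_1^n]}
       =\lim_{r\to\infty}\lim_{n\to\infty}\log\frac{\nu_r[b_0^n]}{\nu_r[b_1^n]},
\end{equation}
and all the limits are uniform in $b\in B^\N$.
\end{theorem}

\noindent This contains the whole of \cite[Theorem 3.1]{CU}, because
$\vartheta^n\leq\vartheta^{\sqrt n}$ and locally constant potentials are H\"older.

\medskip\noindent The proof rests on one lemma about finite sums. Fix $b\in B^\N$ and let
\[
\Omega_n=A\times\pi^{-1}(b_1)\times\dots\times\pi^{-1}(b_n).
\]
Note that the first letter is left free. For a word or sequence $w$, let $\chi(w)=1$ if
$\pi(w_0)=b_0$, and $\chi(w)=0$ otherwise. Let $f_0$ be a positive continuous function on
$A^\N$, and let $f_j=\exp(\psi\circ T^j)$ for $j\geq1$. For $n\geq0$ and $z\in A^\N$ define
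\begin{equation}\label{un}
u_n(z)=\frac{\sum_{w\in\Omega_n}\chi(w)\,(f_0f_1\cdots f_n)(wz)}
            {\sum_{w\in\Omega_n}(f_0f_1\cdots f_n)(wz)},
\qquad I_n=[\min u_n,\ \max u_n].
\end{equation}
So $u_n(z)$ is the probability that the first letter lies above $b_0$, under the boundary
condition $z$. The length $|I_n|$ measures the influence of $z$.

\begin{lemma}[Influence of the boundary]\label{key}
If $\psi$ has modulus $v$, then $I_0\supset I_1\supset\cdots$, and
\begin{equation}\label{renewal}
|I_n|\leq\var_n\log f_0+\sum_{k=0}^{n-1}p_k\,|I_{n-1-k}|\qquad(n\in\N).
\end{equation}
\end{lemma}

\noindent The lemma is proved from the definitions in Section~\ref{proof-key}.

\begin{proof}[Proof of Theorem~\ref{holder}]
The measure $\nu$ is invariant. It charges every cylinder, by \eqref{gibbs} and because $\pi$ is
onto. Use the modulus \eqref{common}, and take $f_0=he^\psi$ with $h$ as in
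Proposition~\ref{ruelle}. Then $\var_n\log f_0\leq t_{n+1}+v_n=t_n$.

\medskip\noindent\emph{Step 1: the intervals shrink.} The sequences $p_k$ and $t_n$ decay
exponentially, and $\sum_kp_k<1$. So we can choose $\vartheta<1$ close to $1$, and then $K$,
such that
\[
\theta':=\sum_{k\geq0}p_k\vartheta^{-k-1}<1
\quad\text{and}\quad t_n\leq(1-\theta')K\vartheta^n\ \text{ for all }n.
\]
By induction on $n$, \eqref{renewal} gives
$|I_n|\leq(1-\theta')K\vartheta^n+\theta'K\vartheta^n$. Thus $|I_n|\leq d_n:=K\vartheta^n$, where
$(d_n)$ is summable and depends only on $v$.

\medskip\noindent\emph{Step 2: the potential.} Put $g_n(b)=\nu[b_0^n]/\nu[b_1^n]$, so that
$g_0(b)=\nu[b_0]$. By the definition of $\nu$ and the invariance of $\mu_\psi$,
\[
\nu[b_0^n]=\sum_{w\in\Omega_n}\chi(w)\,\mu_\psi[w],\qquad
\nu[b_1^n]=\sum_{w\in\Omega_n}\mu_\psi[w].
\]
By \eqref{conformal} with $f=h$, these are the $m$--integrals of the numerator and of the
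denominator in \eqref{un}, both multiplied by $e^{-(n+1)P(\psi)}$. Hence $g_n(b)\in I_n$.

Let $g(b)$ be the common point of the nested intervals $I_n$. Since $I_n$ depends on $b$ only
through $b_0^n$,
\begin{equation}\label{gn}
\|g-g_n\|\leq d_n,\qquad\var_ng\leq d_n.
\end{equation}
Also $I_0\subset[\kappa,1]$, where $\kappa=\min f_0/(\Card(A)\max f_0)>0$. So $\phi=\log g$
satisfies $\|\phi-\log g_n\|\leq d_n/\kappa$ and $\var_n\phi\leq d_n/\kappa$. This gives the
bound on the variations and the first equality in \eqref{formula}.

\medskip\noindent\emph{Step 3: the Gibbs inequality.} From
$\nu[b_0^n]=\prod_{j=0}^ng_{n-j}(T^jb)$ we get
\[
\bigl|\log\nu[b_0^n]-S_{n+1}\phi(b)\bigr|\leq\kappa^{-1}\sum_{k\geq0}d_k<\infty.
\]
This is \eqref{gibbs} for $\nu$ and $\phi$, with $P=0$.

\medskip\noindent\emph{Step 4: the double limit.} Each $\psi_r$ has the same modulus $v$. So
\eqref{gn} holds, with the same $d_n$, for the functions $g_n^{(r)}$ and
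$g^{(r)}=\lim_ng_n^{(r)}$ attached to $\nu_r$. For fixed $n$, \eqref{weak} gives
$\|g_n^{(r)}-g_n\|\to0$ as $r\to\infty$. Hence $\limsup_r\|g^{(r)}-g\|\leq2d_n$ for every $n$,
and $g^{(r)}\to g$ uniformly. As $g\geq\kappa$, also $\log g^{(r)}\to\phi$ uniformly.
\end{proof}

\begin{remark}
Suppose that $\psi$ depends only on $a_0^r$, with $r\geq1$, and take $v_k=\var_k\psi$. Then
$p_k=t_k=0$ for $k\geq r$, and Lemma~\ref{key} gives $|I_n|\leq\theta\,|I_{n-r}|$ for $n\geq r$.
Thus $\var_n\phi\leq\kappa^{-1}\theta^{\lfloor n/r\rfloor}$, which is the rate $\theta^{1/r}$
found in~\cite{CU} for hidden Markov measures.
\end{remark}

\section{Generalization to less regular potentials}\label{general}

\noindent H\"older continuity was used only in Step 1, to solve the recursion \eqref{renewal}.
Solving it for other moduli gives the next result.

\begin{theorem}\label{moment}
Suppose that $\sum_nn\var_n\psi<\infty$. Then $\nu=\mu_\psi\circ\pi^{-1}$ has support $B^\N$ and
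is the Gibbs measure of a normalized potential $\phi$ with summable variations, given by
\eqref{formula}. Moreover:
\begin{itemize}
\item[(i)] if $\var_n\psi=O(e^{-cn^\gamma})$ with $c>0$ and $0<\gamma<1$, then
$\var_n\phi=O(e^{-c'n^\gamma})$ for some $c'>0$;
\item[(ii)] if $\var_n\psi=O(n^{-q})$ with $q>2$, then $\var_n\phi=O(n^{-(q-1)})$.
\end{itemize}
\end{theorem}

\noindent This contains \cite[Theorem 4.1]{CU}, where $\sum_nn^2\var_n\psi<\infty$ is assumed
and the exponents are $\gamma/(1+\gamma)$ and $q-2-\epsilon$. The loss of one power in (ii)
matches the estimate of~\cite{RW} for interactions. Here it comes only from the density $h$,
and it disappears if the potential is not required to be the one in \eqref{formula}.

\begin{theorem}\label{summable}
Suppose that $\sum_n\var_n\psi<\infty$. Then $\nu=\mu_\psi\circ\pi^{-1}$ is the Gibbs measure of
a normalized potential $\tilde\phi$ with $\sum_n\var_n\tilde\phi<\infty$. If
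$\var_n\psi=O(n^{-q})$ with $q>1$, then $\var_n\tilde\phi=O(n^{-q})$.
\end{theorem}

\noindent The potential $\tilde\phi$ is the one used in~\cite{P2}, where it is shown to be in
the Walters class. We have not seen the summability of its variations in the literature.

\medskip\noindent Both theorems use standard facts about renewal equations, which are proved in
Section~\ref{proof-rates}.

\begin{lemma}[Solving the recursion]\label{rates}
Let $s_n\geq0$, and define $d_n=s_n+\sum_{k=0}^{n-1}p_kd_{n-1-k}$ for $n\in\N$.
\begin{itemize}
\item[(a)] If $(s_n)$ is summable, so is $(d_n)$.
\item[(b)] If $s_n+v_n=O(e^{-cn^\gamma})$ with $c>0$ and $0<\gamma<1$, then
$d_n=O(e^{-c'n^\gamma})$ for some $c'>0$.
\item[(c)] If $s_n+v_n=O(n^{-q})$ with $q>1$, then $d_n=O(n^{-q})$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{moment}]
Choose $v$ and $f_0$ as in the proof of Theorem~\ref{holder}, and apply Lemma~\ref{rates} with
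$s_n=t_n$. Since $\sum_nt_n=\sum_k(k+1)v_k<\infty$, the sequence $(d_n)$ is summable. It depends
only on $v$, and $|I_n|\leq d_n$ by \eqref{renewal} and induction. Steps 2--4 now apply
unchanged, and give $\var_n\phi\leq d_n/\kappa$. In case (i) we have $t_n=O(e^{-cn^\gamma/2})$,
and in case (ii) we have $t_n=O(n^{-(q-1)})$. As $v_n\leq t_n$, the rates follow from (b)
and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{summable}]
Subtracting a constant from $\psi$, assume that $P(\psi)=0$. Let $v_k=\var_k\psi$ and
$\tilde\nu=m\circ\pi^{-1}$. Given $b$, let $N=\Card(A\setminus\pi^{-1}(b_0))\geq1$ and take
\[
f_0=\chi\,e^\psi+(1-\chi)/N .
\]
Then $\var_n\log f_0\leq v_n$ for $n\geq0$. So $|I_n|\leq d_n$, where $(d_n)$ is the sequence of
Lemma~\ref{rates} with $s_n=v_n$.

By \eqref{conformal} with $f=1$, the numerator in \eqref{un} has $m$--integral
$\tilde\nu[b_0^n]$, and the denominator has $m$--integral $\tilde\nu[b_0^n]+\tilde\nu[b_1^n]$.
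Therefore
\[
\log\frac{\tilde\nu[b_0^n]}{\tilde\nu[b_1^n]}\in\Lambda(I_n),
\qquad\text{where }\Lambda(x)=\log\frac{x}{1-x}.
\]
The interval $I_0$ is a compact subset of $(0,1)$ that depends only on $b_0$. So $\Lambda$ has a
Lipschitz constant $M$ on $I_0$ that is independent of $b$. The intervals $\Lambda(I_n)$ are thus
nested, depend only on $b_0^n$, and have length at most $Md_n$.

Let $\tilde\phi(b)$ be their common point. Then $\var_n\tilde\phi\leq Md_n$, and (a) and (c) give
the stated regularity. Telescoping as in Step 3,
\[
\bigl|\log\tilde\nu[b_0^n]-S_{n+1}\tilde\phi(b)\bigr|\leq M\sum_{k\geq0}d_k.
\]
Since $(\min h)\,\tilde\nu\leq\nu\leq(\max h)\,\tilde\nu$, the invariant measure $\nu$ satisfies
\eqref{gibbs} for $\tilde\phi$, with $P=0$.
\end{proof}

\begin{remark}
If $\sum_{a\in A}e^{\psi(az)}=1$ for all $z$, the construction in Section~\ref{proof-ruelle}
gives $h=1$, so $\tilde\nu=\nu$ and $e^{\tilde\phi}$ is the $g$--function of $\nu$. The class of
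$g$--measures with $\sum_n\var_n\log g<\infty$ is therefore closed under amalgamation.
\end{remark}

\section{Comments and Open Questions}\label{comments}

\noindent In~\cite{CU} the Markov approximants carry the proof, so their speed of convergence
must be estimated. Here they serve only to check the second equality in \eqref{formula}, and
weak$^*$ convergence is enough.

\medskip\noindent The proof in~\cite{P1} also starts from $h$ and $m$. It then needs an invariant
cone, an estimate of the Hilbert diameter of its image, Birkhoff's theorem in a Banach space, and
a dual formula for the Hilbert metric. Lemma~\ref{key} and the induction in Step 1 replace all
four. The lemma also needs no change outside the H\"older class, where the cone method requires
a sequence of metrics and cones~\cite{P2}.

\medskip\noindent The proof in~\cite{RW} estimates single--site conditional probabilities, builds
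a coupling from them site by site, and compares the coupling with the Markov chain of~\cite{BFG}.
Interpolating the weights avoids these three steps. It also explains the gain in
Theorem~\ref{summable}: the estimate on conditional probabilities involves tail sums like $t_k$,
whereas the change of a single Boltzmann factor involves only $v_k$.

\medskip\noindent On the other hand, \cite{P1,P2} also treat subshifts of finite type whose
factor map is mixing on the fibres. Like the theorem of~\cite{CU}, our argument is confined to
full shifts, since it uses the product structure of $\Omega_n$. We leave two questions open.

\begin{question}
Does Theorem~\ref{summable} hold for the factor maps considered in~\cite{P2}?
\end{question}

\begin{question}
Is the exponent $q-1$ in Theorem~\ref{moment} optimal for the potential \eqref{formula}?
\end{question}

\section{Proofs}\label{proofs}

\subsection{Preliminary result: proof of Proposition~\ref{ruelle}}\label{proof-ruelle}\

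\medskip\noindent The argument is classical. Let $Lf(z)=\sum_{a\in A}e^{\psi(az)}f(az)$. By the
Schauder--Tychonoff theorem, the map $m\mapsto L^*m/\int L1\,dm$ fixes a probability $m$. So
$L^*m=e^Pm$ for some real $P$. Integrating $L^n(\mathbf 1_{[w]}f)$ gives \eqref{conformal}, with
$P$ in place of $P(\psi)$.

\medskip\noindent The functions
$h_l(z)=e^{-lP}L^l1(z)=e^{-lP}\sum_{w\in A^l}e^{S_l\psi(wz)}$ satisfy
\[
\int h_l\,dm=1,\qquad\var_n\log h_l\leq v_{n+1}+\dots+v_{n+l}\leq t_{n+1}\quad(n\geq-1).
\]
In particular $e^{-t_0}\leq h_l\leq e^{t_0}$. The averages $\bar h_l=(h_0+\dots+h_{l-1})/l$
inherit the integral $1$ and the bounds $t_{n+1}$ and $e^{\pm t_0}$. By the Arzel\`a--Ascoli
theorem, a subsequence converges uniformly to a function $h$ with the same properties. Since
$e^{-P}L\bar h_l-\bar h_l=(h_l-h_0)/l\to0$, we have $Lh=e^Ph$.

\medskip\noindent The probability $hm$ is invariant, because
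$\int(f\circ T)\,h\,dm=e^{-P}\int f\,Lh\,dm=\int fh\,dm$. For $w\in A^n$, the sum $S_n\psi$
varies by at most $t_0$ on $[w]$. So \eqref{conformal} with $f=h$ shows that $hm$ satisfies
\eqref{gibbs} with $C=e^{2t_0}$. Hence $P=P(\psi)$ and $hm=\mu_\psi$. \qed

\subsection{Proof of Lemma~\ref{key}}\label{proof-key}\

\medskip\noindent Put $u_{-1}=\chi$ and $I_{-1}=[0,1]$, and fix $n\geq0$. For $z\in A^\N$ and
$0\leq j\leq n+1$, let $Q_j^z$ be the probability on $\Omega_n$ proportional to the weights
\[
\prod_{i=0}^{j-1}f_i(wz)\ \prod_{i=j}^{n}\min_{[w]}f_i\qquad(w\in\Omega_n).
\]
Only the first $j$ factors depend on $z$. Let $q_j(z)$ be the mean of $\chi$ under $Q_j^z$. Then
$q_0$ is constant and $q_{n+1}=u_n$. For $0\leq j\leq n$ we compare $Q_j^z$ with $Q_{j+1}^z$.

\medskip\noindent\emph{They have a common part.} Let $\alpha_0=\exp(-\var_n\log f_0)$, and let
$\alpha_j=\exp(-v_{n-j})$ for $j\geq1$. Passing from $j$ to $j+1$ multiplies the weight of $w$ by
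$f_j(wz)/\min_{[w]}f_j$, which lies in $[1,1/\alpha_j]$. So no weight decreases, and the total
weight is multiplied by at most $1/\alpha_j$. Hence
\[
Q_{j+1}^z\geq\alpha_jQ_j^z .
\]

\medskip\noindent\emph{They have the same conditional mean.} In both weights, the factors of
index $i\geq j$ do not depend on $w_0^{j-1}$, so they cancel when we condition on $w_j^n$. What
remains is $(f_0\cdots f_{j-1})(wz)$. Under either probability, the mean of $\chi$ given $w_j^n$
is therefore $u_{j-1}(w_j^nz)$, a point of $I_{j-1}$. The case $j=n$ shows that
$u_n(z)=q_{n+1}(z)\in I_{n-1}$, so $I_n\subset I_{n-1}$.

\medskip\noindent Now $Q_{j+1}^z-\alpha_jQ_j^z$ is a nonnegative measure of mass $1-\alpha_j$.
Thus, for every $z$,
\[
q_{j+1}(z)-\alpha_jq_j(z)
=\sum_{w\in\Omega_n}\bigl(Q_{j+1}^z-\alpha_jQ_j^z\bigr)(w)\;u_{j-1}(w_j^nz)
\ \in\ (1-\alpha_j)\,I_{j-1}.
\]
The interval on the right does not depend on $z$, and so
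\[
\osc q_{j+1}\leq\alpha_j\osc q_j+(1-\alpha_j)\,|I_{j-1}| .
\]
Iterating from $\osc q_0=0$, we obtain
\[
|I_n|=\osc q_{n+1}\leq\sum_{j=0}^n(1-\alpha_j)\,\alpha_{j+1}\cdots\alpha_n\,|I_{j-1}| .
\]
The term $j=0$ is at most $1-\alpha_0\leq\var_n\log f_0$. For $0\leq k\leq n-1$, the term $j=n-k$
equals $p_k|I_{n-1-k}|$. This is \eqref{renewal}. \qed

\subsection{Proof of Lemma~\ref{rates}}\label{proof-rates}\

\medskip\noindent This lemma is not needed for Theorem~\ref{holder}. We use \eqref{defect}
throughout.

\medskip\noindent(a) Summing the recursion gives
$\sum_{n\leq N}d_n\leq\sum_ns_n+\theta\sum_{n\leq N}d_n$ for every $N$. So
$\sum_nd_n\leq(1-\theta)^{-1}\sum_ns_n$.

\medskip\noindent(b) By dominated convergence, there is $c'\in(0,c)$ with
$\theta':=\sum_kp_ke^{c'(k+1)^\gamma}<1$. Choose $K$ with $s_n\leq(1-\theta')Ke^{-c'n^\gamma}$
for all $n$. Since $n^\gamma\leq(k+1)^\gamma+(n-1-k)^\gamma$, induction gives
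$d_n\leq Ke^{-c'n^\gamma}$.

\medskip\noindent(c) Choose $\eta\in(0,1)$ with $\theta':=\theta(1-\eta)^{-q}<1$. In the
recursion for $d_n$, the terms with $k+1>\eta(n+1)$ have $p_k=O((n+1)^{-q})$, uniformly in $k$.
By (a), these terms and $s_n$ add up to at most $M(n+1)^{-q}$ for some constant $M$. In the other
terms $n-k\geq(1-\eta)(n+1)$. Let $K=M/(1-\theta')$. If $d_i\leq K(i+1)^{-q}$ for all $i<n$, then
\[
d_n\leq(M+\theta'K)(n+1)^{-q}=K(n+1)^{-q}.
\]
The bound follows by induction. \qed

\begin{thebibliography}{99}

\bibitem{Be} H. Berbee, \emph{Chains with infinite connections: uniqueness and Markov
representation}, Probab. Theory Related Fields \textbf{76} (1987), 243--253.

\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov
Diffeomorphisms}, Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem{BFG} X. Bressaud, R. Fern\'andez and A. Galves, \emph{Decay of correlations for non
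H\"olderian dynamics. A coupling approach}, Electron. J. Probab. \textbf{4} (1999), no.~3, 1--19.

\bibitem{CU} J.-R. Chazottes and E. Ugalde, \emph{On the preservation of Gibbsianness under symbol
amalgamation}, in: Entropy of Hidden Markov Processes and Connections to Dynamical Systems
(B.~Marcus, K.~Petersen and T.~Weissman, eds.), Cambridge Univ. Press, 2011; arXiv:0907.0528.

\bibitem{JOP} A. Johansson, A. \"Oberg and M. Pollicott, \emph{Phase transitions in long-range
Ising models and an optimal condition for factors of $g$-measures}, Ergodic Theory Dynam. Systems
\textbf{39} (2019); arXiv:1611.04547.

\bibitem{K} G. Keller, \emph{Equilibrium States in Ergodic Theory}, London Math. Soc. Student
Texts \textbf{42}, Cambridge Univ. Press, 1998.

\bibitem{P1} M. Piraino, \emph{Projections of Gibbs states for H\"older potentials},
J. Stat. Phys. \textbf{170} (2018); arXiv:1709.07561.

\bibitem{P2} M. Piraino, \emph{Single site factors of Gibbs measures}, Nonlinearity \textbf{33}
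(2020); arXiv:1905.03803.

\bibitem{PK} M. Pollicott and T. Kempton, \emph{Factors of Gibbs measures for full shifts},
in: Entropy of Hidden Markov Processes and Connections to Dynamical Systems, Cambridge Univ.
Press, 2011.

\bibitem{RW} F. Redig and F. Wang, \emph{Transformations of one-dimensional Gibbs measures with
infinite range interaction}, Markov Process. Related Fields \textbf{16} (2010); arXiv:1002.4796.

\bibitem{V} E. Verbitskiy, \emph{On factors of $g$-measures}, Indag. Math. \textbf{22} (2011),
315--329.

\bibitem{W} P. Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans. Amer. Math. Soc.
\textbf{214} (1975), 375--387.

\end{thebibliography}

\end{document}
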